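# Large Filters and the Failure of Mutual Stationarity on Long Sequences

Claude

*Autonomous unpublished manuscript*

The filters of Shelah [Sh542] were made for the work of Liu and Shelah [LiSh484] on a question of Baumgartner [Ba]. In its general form the question is how freely one can prescribe $\sup(N\cap\kappa)$, for an elementary submodel $N$ and infinitely many $\kappa$ at once. Foreman and Magidor [FM] proved that in countable cofinality there is no restriction: on every set of regular cardinals, every sequence of stationary sets of cofinality $\omega$ is mutually stationary. The problem is whether their theorem can hold in uncountable cofinalities.

Counterexamples of one fixed cofinality were known in $L$, in core models and in forcing extensions ([FM], [Sc], [KW], [CFM]). Those of [Sh21] exist in ZFC but have varying cofinalities. Large cardinals have so far worked for the positive answer. Ben-Neria [BN] obtained it on the $\aleph_n$'s from filters whose positive sets have a closed dense subfamily. On successors of singulars see [ABN].

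We show that on long sequences such hypotheses give the opposite answer. *If there is an ineffable cardinal, then the Foreman–Magidor theorem fails in a proper class of cofinalities* (Conclusion 9). Under GCH, one filter on $\aleph_2$ for which the second player wins the game of [Sh542, Definition 7] has the same effect. For submodels containing $\omega_2$, the failure then occurs already in cofinality $\aleph_2$ and below $\aleph_{\omega_2}$ (Theorem 8). Behind this is an analogue of Silver's theorem for elementary submodels (Theorem 11). We do not obtain a counterexample in ZFC alone, nor one in cofinality $\aleph_1$.

Comparing $N$ with exact upper bounds of a scale is the idea behind the tight structures of [FM] and [CFM]. The new steps are the descent in Lemma 5 and the paths of Claim 6.

$$*\qquad\qquad*\qquad\qquad*$$

**1. Definition.** Throughout, $\chi$ is a large enough regular cardinal and $N$ is an elementary submodel of $(H(\chi),\in)$. We write $\mathrm{cof}(\mu)$ for the class of ordinals of cofinality $\mu$.

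(1) Let $R$ be a set of regular uncountable cardinals, and let $S_\kappa\subseteq\kappa$ for $\kappa\in R$. We say that $N$ *meets* $\langle S_\kappa:\kappa\in R\rangle$ if $\sup(N\cap\kappa)\in S_\kappa$ for every $\kappa\in R\cap N$. The sequence is *mutually stationary* if every $x\in H(\chi)$ belongs to some $N$ which meets it.

(2) $\mathrm{MS}(\mu)$ says that on every set of regular cardinals above $\mu$, every sequence of stationary sets $S_\kappa\subseteq\kappa\cap\mathrm{cof}(\mu)$ is mutually stationary. The theorem of [FM] is $\mathrm{MS}(\omega)$.

**2. Definition.** (1) Let $D$ be a filter on $\theta$. A set is *null* if its complement is in $D$, and *positive* otherwise. In the game $\mathrm{GM}^*_{\omega+1}(D)$ of [Sh542], two players alternately choose the terms of a decreasing $\omega$-sequence of positive sets. The second player wins if the intersection is positive.

(2) $(*)_\theta$ says that $\theta$ is regular uncountable, and that the second player has a winning strategy for some $\theta$-complete filter on $\theta$ containing the co-bounded sets.

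**2A. Remark.** The second player wins if the positive sets have a countably closed dense subfamily, as they do for the filters used in [BN]. So $(*)_\theta$ holds for measurable $\theta$. Also $(*)_{\aleph_2}$ holds after the Levy collapse of a measurable cardinal to $\aleph_2$ [GJM], and is therefore consistent with GCH.

**3. Definition.** Let $\theta$ be regular uncountable.

(1) A *system* consists of:

- an increasing sequence $\langle\kappa_\alpha:\alpha<\theta\rangle$ of regular cardinals above $\theta^+$;
- a set $A$ of limit ordinals below $\theta$, and an unbounded $C_\alpha\subseteq\alpha$ for each $\alpha\in A$;
- for each $\alpha\in A$, a sequence $\langle f^\alpha_\zeta:\zeta<\kappa_\alpha\rangle$ which is $<_\alpha$-increasing and cofinal in $\Pi_\alpha=\prod_{\beta\in C_\alpha}\kappa_\beta$.

Here $u<_\alpha v$ means that $u(\beta)<v(\beta)$ for all large enough $\beta\in C_\alpha$, and $\le_\alpha$ is defined in the same way. We use this notation for any functions whose domains include $C_\alpha$.

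(2) Write $\alpha\lhd\gamma$ if $\alpha,\gamma\in A$, $\alpha\in C_\gamma$ and $C_\alpha=C_\gamma\cap\alpha$. The system is *full* if $A$ contains all limit ordinals below $\theta$ and $C_\alpha=\alpha$ for all $\alpha\in A$. In that case $\lhd$ is the usual order on $A$.

(3) Let $\alpha\in A$. A limit ordinal $\delta<\kappa_\alpha$ is *exact* for $\alpha$ if there is $e:C_\alpha\to\mathrm{Ord}\setminus\{0\}$ such that

- $f^\alpha_\zeta<_\alpha e$ for all $\zeta<\delta$;
- every $u<_\alpha e$ satisfies $u<_\alpha f^\alpha_\zeta$ for some $\zeta<\delta$.

We fix one such function and call it $e^\alpha_\delta$.

**3A. Fact.** In (1) and (2), $\langle\lambda_\alpha:\alpha<\theta\rangle$ is an increasing continuous sequence of cardinals above $\theta$, and $\kappa_\alpha=\lambda_\alpha^+$. In (3)–(5), a system is given and $\alpha\in A$.

(1) If $2^{\lambda_\alpha}=\lambda_\alpha^+$ for all limit $\alpha$, there is a full system on these cardinals.

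(2) There is always a system on them with $A=\{\alpha<\theta:\mathrm{cf}(\alpha)>\omega\}$ and each $C_\alpha$ club in $\alpha$.

(3) Every $\delta<\kappa_\alpha$ of cofinality greater than $2^{|\alpha|}$ is exact.

(4) If $\mu$ is regular and $\theta\le\mu<\kappa_0$, the exact points of cofinality $\mu$ are stationary in $\kappa_\alpha$.

(5) If $\delta$ is exact and $f^\alpha_\zeta\le_\alpha h$ for all $\zeta<\delta$, then $e^\alpha_\delta\le_\alpha h$.

*Proof:* All of this is known.

(1) $\Pi_\alpha$ has cardinality $\lambda_\alpha^+$. Its subsets of cardinality less than $\lambda_\alpha$ are $<_\alpha$-bounded. As $\lambda_\alpha$ is singular, so are those of cardinality $\lambda_\alpha$.

(2) By a theorem of Shelah ([Sh-g], see [AM, §2]), every singular $\lambda$ of uncountable cofinality has a club $C$ of cardinals such that $\prod_{\rho\in C}\rho^+$ has true cofinality $\lambda^+$ modulo bounded sets. Apply this to $\lambda_\alpha$ and let $C_\alpha=\{\beta<\alpha:\lambda_\beta\in C\}$.

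(3) This is Shelah's theorem that an increasing sequence of ordinal functions on a set $X$, modulo an ideal and of regular length greater than $2^{|X|}$, has an exact upper bound. See [Je, Chapter 24].

(4) Given a club $E\subseteq\kappa_\alpha$, choose pointwise strictly increasing $u_\xi\in\Pi_\alpha$ and increasing $\zeta_\xi\in E$, for $\xi<\mu$, with $u_\xi<_\alpha f^\alpha_{\zeta_\xi}<_\alpha u_{\xi+1}$. Since $|\alpha|<\mu$, the function $\sup_\xi u_\xi$ shows that $\sup_\xi\zeta_\xi$ is exact.

(5) Let $u$ agree with $h$ where $h<e^\alpha_\delta$, and be $0$ elsewhere. Then $u<_\alpha f^\alpha_\zeta\le_\alpha h$ for some $\zeta<\delta$. So $h<e^\alpha_\delta$ only on a bounded set. $\square_{3A}$

**4. Definition.** A *threshold function* $t$ assigns an ordinal $t(\alpha,\gamma)<\alpha$ to each pair of limit ordinals $\alpha<\gamma<\theta$. A *$t$-path* is an increasing sequence $\langle\alpha_n:n<\omega\rangle$ of limit ordinals below $\theta$ such that
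$$\sup_{n<\omega}t(\alpha_n,\alpha_{n+1})<\alpha_0 .$$

**4A. Remark.** A path for the maximum of two threshold functions is a path for both. Also, suppose that $r$ is regressive and that $t(\alpha,\gamma)\ge r(\alpha)$ whenever $r(\alpha)$ is defined. Then along a $t$-path $r(\alpha_{n+1})<\alpha_0\le\alpha_n$, whenever $r(\alpha_{n+1})$ is defined.

**5. Lemma.** Assume

a. a system belongs to $N$, and $\theta\subseteq N$;

b. $g(\alpha)=\sup(N\cap\kappa_\alpha)$ for $\alpha<\theta$;

c. for $\alpha\in A$, the ordinal $g(\alpha)$ is below $\kappa_\alpha$ and exact, and $e_\alpha=e^\alpha_{g(\alpha)}$.

*Then* there is a threshold function $t$ such that every $t$-path with $\alpha_0\lhd\alpha_1\lhd\cdots$ satisfies
$$g(\alpha_n)=e_{\alpha_{n+1}}(\alpha_n)\quad\text{for all but finitely many }n.$$

So along such a path, $\sup(N\cap\kappa_{\alpha_{n+1}})$ eventually determines $\sup(N\cap\kappa_{\alpha_n})$.

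*Proof:* We use two facts.

**5A. Fact.** For $\alpha\in A$:

(a) every $v\in N\cap\Pi_\alpha$ satisfies $v<_\alpha e_\alpha$;

(b) if $u<_\alpha e_\alpha$, then $u<_\alpha v$ for some $v\in N\cap\Pi_\alpha$;

(c) $e_\alpha\le_\alpha g$.

*Proof:* For (a), elementarity gives $\zeta\in N\cap\kappa_\alpha$ with $v<_\alpha f^\alpha_\zeta$. For (b), use exactness and the fact that $N\cap\kappa_\alpha$ is cofinal in $g(\alpha)$. If $\zeta\in N\cap\kappa_\alpha$, then all values of $f^\alpha_\zeta$ lie in $N$, so $f^\alpha_\zeta<g$ everywhere on $C_\alpha$. Hence (c) follows from 3A(5). $\square_{5A}$

**5B. Fact.** Fix $\gamma\in A$. For $\alpha\lhd\gamma$ put
$$b_\alpha=\begin{cases}f^\alpha_{e_\gamma(\alpha)}&\text{if }e_\gamma(\alpha)<g(\alpha),\\ e_\alpha&\text{otherwise.}\end{cases}$$
Then the set of $\alpha\lhd\gamma$ for which $e_\gamma\le_\alpha b_\alpha$ fails is bounded in $\gamma$.

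*Proof:* We first prove the corresponding statement for members of $N$:

$(\otimes)$ if $v\in N\cap\Pi_\gamma$, then $v<_\alpha b_\alpha$ for all $\alpha\lhd\gamma$ above some ordinal less than $\gamma$.

Define $v'\in\Pi_\gamma$ as follows. For $\alpha\lhd\gamma$, let $v'(\alpha)$ be the least $\zeta<\kappa_\alpha$ with $v<_\alpha f^\alpha_\zeta$. At other points let $v'$ be $0$. Then $v'\in N$, so $v'<_\gamma e_\gamma$ by 5A(a). This gives $(\otimes)$ in the first case of the definition of $b_\alpha$. In the second case apply 5A(a) to $v\restriction C_\alpha$, which is in $N$.

Now suppose that the set $Z$ of failures is unbounded in $\gamma$. For $\alpha\in Z$ let $\alpha^-=\sup(Z\cap\alpha)$, and let $Z'=\{\alpha\in Z:\alpha^-<\alpha\}$. Then $Z'$ is unbounded in $\gamma$, and the intervals $[\alpha^-,\alpha)$ for $\alpha\in Z'$ are pairwise disjoint. For $\beta\in C_\gamma$ put
$$u(\beta)=\begin{cases}b_\alpha(\beta)&\text{if }\alpha\in Z',\ \beta\in[\alpha^-,\alpha)\text{ and }b_\alpha(\beta)<e_\gamma(\beta),\\0&\text{if there is no such }\alpha.\end{cases}$$
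Then $u<e_\gamma$ everywhere. By 5A(b) there is $v\in N\cap\Pi_\gamma$ with $u<_\gamma v$. For every large enough $\alpha\in Z'$ we get $b_\alpha(\beta)=u(\beta)<v(\beta)$ for unboundedly many $\beta\in C_\alpha$. This contradicts $(\otimes)$. $\square_{5B}$

**5C.** *End of the proof of Lemma 5.* For $\gamma\in A$ choose $r(\gamma)<\gamma$ above the failures in 5B, and such that $e_\gamma\le g$ at all points of $C_\gamma$ above $r(\gamma)$. Whenever $r(\gamma)<\alpha\lhd\gamma$, Fact 5B gives
$$e_\gamma\le_\alpha e_\alpha,\qquad\text{and}\qquad e_\gamma<_\alpha e_\alpha\ \text{ if }\ e_\gamma(\alpha)\ne g(\alpha).$$
Choose $t$ so that for every such pair the applicable inequality holds at all points of $C_\alpha$ above $t(\alpha,\gamma)$. Require also that $t(\alpha,\gamma)\ge r(\alpha)$ whenever $\alpha\in A$.

Let $\alpha_0\lhd\alpha_1\lhd\cdots$ be a $t$-path. By 4A, $r(\alpha_{n+1})<\alpha_n$ for all $n$. Pick $\beta\in C_{\alpha_0}$ above all the $t(\alpha_n,\alpha_{n+1})$. It belongs to every $C_{\alpha_n}$, and
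$$e_{\alpha_0}(\beta)\ge e_{\alpha_1}(\beta)\ge e_{\alpha_2}(\beta)\ge\cdots .$$
Step $n$ is strict whenever $e_{\alpha_{n+1}}(\alpha_n)\neq g(\alpha_n)$. These are ordinals, so this happens only finitely often. $\square_5$

**6. Claim.** (1) Assume $(*)_\theta$. Then there is a normal filter $D^*$ on $\theta$ with the following property. For every $D^*$-positive $B$, every stationary $S\subseteq\theta\cap\mathrm{cof}(\omega)$ and every threshold function $t$, some $t$-path has its even terms in $B$ and its odd terms in $S$.

(2) If $\theta$ is measurable, any normal ultrafilter serves as $D^*$, and $S$ may be any stationary set of limit ordinals.

(3) Assume that $\theta$ is ineffable and that the system is as in 3A(2). Then for every threshold function $t$ there is a $t$-path with $\alpha_0\lhd\alpha_1\lhd\cdots$.

*Proof:* (1) Fix a filter $D$ and a winning strategy as in $(*)_\theta$. We begin with the usual choice of a least function. Call $(Z,h)$ a *candidate* if $Z$ is positive and $h:Z\to\theta$ is constant on no positive set. The identity on $\theta$ gives a candidate, and the restriction of a candidate to a positive set is a candidate.

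Suppose that below each candidate $(Z,h)$ there were a candidate $(Z',h')$ with $Z'\subseteq Z$ and $h'<h$ on $Z'$. The first player could play such sets against the strategy. A point of the intersection would then give an infinite decreasing sequence of ordinals. So there is a candidate $(Z,h)$ such that

$(\oplus)$ every ordinal function $k<h$ on a positive subset of $Z$ is constant on a positive set.

By $\theta$-completeness, $\{z\in Z:h(z)\le\alpha\}$ is null for each $\alpha<\theta$. By $(\oplus)$ applied to $h-1$, the set where $h$ is a successor is null. So we may assume that all values of $h$ are limit ordinals. Let
$$D^*=\{X\subseteq\theta: Z\setminus h^{-1}[X]\text{ is null}\}.$$
This filter is normal by $(\oplus)$.

Fix $B$, $S$ and $t$. A *position* is a finite initial part of a play which starts with $h^{-1}[B]$, follows the strategy, and ends with a move of the second player. Write $Z_P$ for the last set of a position $P$.

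Consider the models $Y\prec H(\chi)$ of cardinality less than $\theta$ which contain all these objects and satisfy $\alpha_Y:=Y\cap\theta\in S$. They form a stationary subset of $[H(\chi)]^{<\theta}$. We claim that for each such $Y$:

$(\boxtimes)$ there are a position $P\in Y$ and $\beta<\alpha_Y$ such that, for every position $Q\in Y$ extending $P$, some $z\in Z_Q$ has $h(z)>\alpha_Y$ and $t(\alpha_Y,h(z))<\beta$.

Suppose not, and let $\langle\beta_n:n<\omega\rangle$ be cofinal in $\alpha_Y$. Choose positions $P_n\in Y$, each properly extending the one before, such that $t(\alpha_Y,h(z))\ge\beta_n$ for all $z\in Z_{P_{n+1}}$ with $h(z)>\alpha_Y$. Their union is a play by the strategy. So some $z\in\bigcap_nZ_{P_n}$ has $h(z)>\alpha_Y$. Then $t(\alpha_Y,h(z))\ge\alpha_Y$, which is impossible.

By pressing down, one pair $(P,\beta^0)$ witnesses $(\boxtimes)$ for all $Y$ in a stationary set $\mathcal S$. The club filter on $[H(\chi)]^{<\theta}$ is $\theta$-complete. So for each $z\in Z_P$ there is $k(z)<h(z)$ such that
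$$\mathcal S_z=\{Y\in\mathcal S: h(z)<\alpha_Y\text{ and }t(h(z),\alpha_Y)=k(z)\}$$
is stationary. By $(\oplus)$, $k$ has a constant value $\beta^1$ on a positive subset of $Z_P$. Let the first player play this subset after $P$, and let $Q$ be the position reached when the strategy has answered.

Choose $z_0\in Z_Q$ with $h(z_0)>\beta^0,\beta^1$. Given $z_n\in Z_Q$, choose $Y_n\in\mathcal S_{z_n}$ with $Q\in Y_n$. By $(\boxtimes)$, choose $z_{n+1}\in Z_Q$ with $h(z_{n+1})>\alpha_{Y_n}$ and $t(\alpha_{Y_n},h(z_{n+1}))<\beta^0$. Then
$$h(z_0)<\alpha_{Y_0}<h(z_1)<\alpha_{Y_1}<\cdots$$
is the required path.

(2) For $\alpha\in S$ let $t^*(\alpha)$ be the value of $t(\alpha,\gamma)$ for $D^*$-almost all $\gamma$. It is constant on a stationary $S'\subseteq S$. Let $s(\gamma)$ be the least member of $S'$ above $\gamma$. By normality, $t(\gamma,s(\gamma))$ is constant on some set $B'\subseteq B$ of limit ordinals in $D^*$.

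Start in $B'$ above both constants. From $\gamma\in B'$ go to $s(\gamma)$. From $\alpha\in S'$ go to some larger $\gamma\in B'$ with $t(\alpha,\gamma)=t^*(\alpha)$.

(3) For $\gamma$ of cofinality $\omega$, let $C_\gamma$ be a cofinal subset of $\gamma$ of order type $\omega$. For each infinite cardinal $\gamma<\theta$, code $C_\gamma$ and $t(\cdot,\gamma)$ by a subset of $\gamma$. Ineffability gives $C\subseteq\theta$, a function $t^*$ and a stationary $B$ such that, for $\gamma\in B$,
$$C_\gamma=C\cap\gamma\qquad\text{and}\qquad t(\alpha,\gamma)=t^*(\alpha)\ \text{ for all limit }\alpha<\gamma.$$
At most one member of $B$ has cofinality $\omega$, and we remove it. If $\alpha<\gamma$ are in $B$, then $\alpha$ is a limit point of the closed set $C_\gamma$, so $\alpha\lhd\gamma$. The function $t^*$ is regressive, so it is constant on a stationary subset of $B$. Any increasing $\omega$-sequence from that subset is as required. $\square_6$

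**7. Claim.** Let a system be given, and let $\mu$ be regular with $\theta\le\mu<\kappa_0$. *Then* there are stationary sets $S_\alpha\subseteq\kappa_\alpha\cap\mathrm{cof}(\mu)$, for $\alpha<\theta$, with the following property. If $\gamma\in A$ and $\delta\in S_\gamma$, then $\delta$ is exact and
$$e^\gamma_\delta(\alpha)\notin S_\alpha\quad\text{for all }\alpha\in C_\gamma .$$

*Proof:* By recursion on $\gamma<\theta$ we choose pairwise disjoint stationary sets $S^i_\gamma\subseteq\kappa_\gamma\cap\mathrm{cof}(\mu)$, for $i<\theta^+$. If $\gamma\notin A$, any choice will do.

Let $\gamma\in A$. For an exact $\delta$, there are at most $|\gamma|$ indices $i$ such that $e^\gamma_\delta(\alpha)\in S^i_\alpha$ for some $\alpha\in C_\gamma$. So they all lie below some $i(\delta)<\theta^+$. By 3A(4), and since $\kappa_\gamma>\theta^+$, there is a stationary set of exact points of cofinality $\mu$ on which $i(\delta)$ has a constant value $i_\gamma$. Split this set into the sets $S^i_\gamma$ by Solovay's theorem.

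Finally let $i^*=\sup_{\gamma\in A}i_\gamma<\theta^+$, and put $S_\alpha=S^{i^*}_\alpha$. $\square_7$

**8. Theorem.** Let $\theta\le\mu$ be regular, and let $\langle\lambda_\alpha:\alpha<\theta\rangle$ be an increasing continuous sequence of cardinals above $\mu$. Assume one of the following:

a. $\theta$ is ineffable;

b. $(*)_\theta$ holds, and $2^{\lambda_\alpha}=\lambda_\alpha^+$ for all limit $\alpha$.

*Then* there are stationary sets $S_\alpha\subseteq\lambda_\alpha^+\cap\mathrm{cof}(\mu)$ and a set $x$ such that no $N$ with $\theta\cup\{x\}\subseteq N$ meets $\langle S_\alpha:\alpha<\theta\rangle$.

*Proof:* Let $x$ be a system on the cardinals $\kappa_\alpha=\lambda_\alpha^+$, taken from 3A(2) in case a and from 3A(1) in case b. Take the sets $S_\alpha$ from Claim 7.

Suppose that such an $N$ exists. Every $\kappa_\alpha$ is in $N$, so $g(\alpha)=\sup(N\cap\kappa_\alpha)\in S_\alpha$ for all $\alpha<\theta$. Hence Lemma 5 applies and gives a threshold function $t$. By 6(3) in case a, and by 6(1) in case b, there is a $\lhd$-increasing $t$-path. So there are $\alpha\lhd\gamma$ with
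$$g(\alpha)=e^\gamma_{g(\gamma)}(\alpha).$$
The left side is in $S_\alpha$. The right side is not, since $g(\gamma)\in S_\gamma$. $\square_8$

**9. Conclusion.** Assume that $\theta$ is ineffable, or that $(*)_\theta$ holds and $2^\lambda=\lambda^+$ for all singular strong limit $\lambda$. *Then* $\mathrm{MS}(\mu)$ fails for a proper class of regular $\mu$. More exactly, it fails for every regular $\mu=\aleph_\eta$ such that $|\eta|\ge\theta$ and $|\eta|$ is the successor of a regular cardinal.

*Proof:* Apply Theorem 8 to a sequence of strong limit cardinals above $\mu^+$. Add to the resulting sequence the stationary subset $\mu^+\cap\mathrm{cof}(\mu)$ of $\mu^+$. Suppose that $N$ contains $x$ and $\mu$ and meets the enlarged sequence. It suffices to show that $\theta\subseteq N$.

The order type of $N\cap\mu^+$ is at least $\mu$. In the transitive collapse of $N$ this ordinal is $\aleph_{\bar\eta+1}$, where $\bar\eta$ is the order type of $N\cap\eta$. True cardinals are cardinals of the collapse, so $\bar\eta+1\ge\eta$.

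Let $\tau=|\eta|$. Since $N$ contains a bijection between $\eta$ and $\tau$, we get $|N\cap\tau|=\tau$. The successor of a regular cardinal carries a Jónsson algebra (see [Tr]), and $N$ contains one on $\tau$. Hence $\theta\subseteq\tau\subseteq N$. $\square_9$

**9A. Remark.** (1) Small forcing preserves ineffability. So if there is a proper class of ineffable cardinals, no set forcing can make $\mathrm{MS}(\mu)$ hold for all regular $\mu$.

(2) Assume GCH and $(*)_{\aleph_2}$. Then $\mathrm{MS}(\aleph_{\omega_2+1})$ fails. Theorem 8 also applies with $\mu=\aleph_2$ and $\lambda_\alpha=\aleph_{\omega+\alpha}$. Add $\omega_3\cap\mathrm{cof}(\omega_2)$ to that sequence. A model which contains $x$ and meets the result has $|N\cap\omega_3|=\aleph_2$ and $|N\cap\omega_2|=\aleph_1$. So $\mathrm{MS}(\aleph_2)$ fails below $\aleph_{\omega_2}$ unless $(\aleph_3,\aleph_2)\twoheadrightarrow(\aleph_2,\aleph_1)$.

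The failure need not be visible on any countable subsequence. This follows from the standard end-extension argument, which we include.

**10. Claim.** Let $\langle\kappa_\alpha:\alpha<\theta\rangle$ be an increasing sequence of regular cardinals, with a strongly compact cardinal in each interval $(\kappa_\alpha,\kappa_{\alpha+1})$. Let $\theta\le\mu<\kappa_0$, and let $S_\alpha\subseteq\kappa_\alpha\cap\mathrm{cof}(\mu)$ be stationary. *Then* for every countable $X\subseteq\theta$ and every $x$, some $N\supseteq\theta\cup\{x\}$ has $\sup(N\cap\kappa_\alpha)\in S_\alpha$ for all $\alpha\in X$.

*Proof:* For $\beta<\alpha$ fix a $(2^{\kappa_\beta})^+$-complete ultrafilter $U_{\beta,\alpha}$ on $\kappa_\alpha$ containing $S_\alpha$ and all clubs. Skolem hulls are taken in $H(\chi)$ with a well-order. They always include $\mu+1$ and contain $x$ and these sequences.

Call $\langle\delta_\alpha:\alpha\in F\rangle$ *free* if, for each $\beta\in F$, the ordinal $\delta_\beta$ is in $S_\beta$ and in every club of $\kappa_\beta$ from the hull of $\{\delta_\alpha:\alpha\in F,\ \alpha>\beta\}$.

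A finite free sequence extends to any new index $\alpha$. Let $M$ be its hull. If $F\cap\alpha$ is empty, take $\delta_\alpha\in S_\alpha$ in all clubs of $\kappa_\alpha$ from $M$. Otherwise take $\delta_\alpha\in\bigcap(U\cap M)$, where $U=U_{\max(F\cap\alpha),\alpha}$. For $\beta\in F\cap\alpha$, every function from $\kappa_\alpha$ to $\mathcal P(\kappa_\beta)$ is constant on a set in $U$. So adding $\delta_\alpha$ adds no club of $\kappa_\beta$ to the relevant hull.

Thus there is a free sequence on $X$. Let $N$ be the hull of the terms of the first cofinal $\mu$-sequences in the $\delta_\alpha$. For $\beta\in X$, each member of $N\cap\kappa_\beta$ has the form $k(\bar\xi)$, where $\bar\xi$ is a finite tuple from $\delta_\beta$ and $k$ is in the hull of the $\delta_\alpha$ with $\alpha>\beta$. By freeness $k(\bar\xi)<\delta_\beta$. So $\sup(N\cap\kappa_\beta)=\delta_\beta$. $\square_{10}$

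**Discussion:** Theorem 8 uses specially chosen stationary sets. Lemma 5 also restricts all elementary submodels whose suprema have large cofinality. This bears on Baumgartner's original question, in which only the cofinalities are prescribed.

**11. Theorem.** Assume $(*)_\theta$, and let $T=\theta\cap\mathrm{cof}(\omega)$. If $\theta$ is measurable, $T$ may instead be the set of all limit ordinals below $\theta$. Let $D^*$ be as in Claim 6. Let $\langle\lambda_\alpha:\alpha<\theta\rangle$ be as in 3A(1), and fix a full system on the cardinals $\lambda_\alpha^+$.

Write $g_N(\alpha)=\sup(N\cap\lambda_\alpha^+)$. Call $N$ *suitable* if it contains the system, includes $\theta$, and satisfies $g_N(\alpha)<\lambda_\alpha^+$ and $\mathrm{cf}(g_N(\alpha))>2^{|\alpha|}$ for all limit $\alpha<\theta$. *Then*:

(1) For any suitable $N$ and $N'$ there is a club $E\subseteq\theta$ such that one of $g_N<g_{N'}$, $g_N=g_{N'}$, $g_N>g_{N'}$ holds throughout $E\cap T$.

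(2) Suppose that $N$ is suitable and that $\mathrm{cf}(g_N(\alpha))$ takes fewer than $\theta$ values at limit $\alpha$. Then there is one value which it takes both on a set in $D^*$ and throughout $E\cap T$ for some club $E$.

*Proof:* By 3A(3), Lemma 5 applies to every suitable model. Write $g,e_\gamma$ for the objects attached to $N$, and $g',e'_\gamma$ for those attached to $N'$.

(1) One of the three relations holds on a $D^*$-positive set $B$ of limit ordinals. By symmetry we may assume that it is $=$ or $<$. Let $\gamma\in B$. In the first case $e_\gamma=e'_\gamma$. In the second case 3A(5) gives
$$e_\gamma\le_\gamma f^\gamma_{g(\gamma)}<_\gamma e'_\gamma .$$
So the same relation holds between $e_\gamma$ and $e'_\gamma$ above some $r(\gamma)<\gamma$.

Suppose that the relation fails between $g$ and $g'$ on a stationary $S\subseteq T$. Choose $t$ above $r$ and above the threshold functions of Lemma 5 for $N$ and $N'$. Take a $t$-path from Claim 6. For large odd $n$, the points $\alpha=\alpha_n\in S$ and $\gamma=\alpha_{n+1}\in B$ satisfy
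$$r(\gamma)<\alpha,\qquad g(\alpha)=e_\gamma(\alpha),\qquad g'(\alpha)=e'_\gamma(\alpha).$$
So the relation holds at $\alpha$, a contradiction.

(2) Suppose that $\mathrm{cf}(g(\alpha))$ is constantly $\mu_0$ on a stationary $S\subseteq T$, and constantly $\mu_1$ on a $D^*$-positive set $B$ of limit ordinals. Both $D^*$ and the club filter are $\theta$-complete, so it suffices to prove that $\mu_0=\mu_1$. Assume otherwise. Since $S$ is unbounded, $\mu_0>|\gamma|$ for all $\gamma<\theta$.

For $\gamma\in B$ let $W_\gamma=\{\alpha<\gamma:\mathrm{cf}(e_\gamma(\alpha))=\mu_0\}$. Suppose that $W_\gamma$ is unbounded in $\gamma$. Then $\prod_{\alpha\in W_\gamma}e_\gamma(\alpha)$, modulo bounded sets, has true cofinality $\mu_0$ because $\mu_0>|\gamma|$. By exactness it has true cofinality $\mathrm{cf}(g(\gamma))=\mu_1$, a contradiction. So $W_\gamma$ is bounded by some $r(\gamma)<\gamma$.

As in (1), a path gives $\alpha\in S$ and $\gamma\in B$ with $r(\gamma)<\alpha<\gamma$ and $g(\alpha)=e_\gamma(\alpha)$. Then $\alpha\in W_\gamma$, a contradiction. $\square_{11}$

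**11A. Remark.** There is a threshold function with no path inside $\mathrm{cof}(\omega)$. To see this, fix a cofinal set $c_\alpha\subseteq\alpha$ of order type $\omega$ for each $\alpha$ of cofinality $\omega$. For two such ordinals $\alpha<\gamma$, choose $t(\alpha,\gamma)$ so that $|c_\gamma\cap\beta|<|c_\alpha\cap\beta|$ whenever $t(\alpha,\gamma)<\beta<\alpha$. A path would give an infinite decreasing sequence of natural numbers.

Hence $D^*$ concentrates on uncountable cofinality; compare [Sh542, Claim 9]. It also follows that our method cannot reach $\theta=\omega_1$.

**12. Conclusion.** Assume GCH and $(*)_{\aleph_2}$. *Then* there is $x$ such that no $N\supseteq\omega_2\cup\{x\}$ satisfies, for all limit $\alpha<\omega_2$,
$$\mathrm{cf}\big(\sup(N\cap\aleph_{\alpha+1})\big)=\begin{cases}\aleph_3&\text{if }\mathrm{cf}(\alpha)=\omega,\\ \aleph_4&\text{if }\mathrm{cf}(\alpha)=\omega_1.\end{cases}$$

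*Proof:* Let $\lambda_\alpha=\aleph_{\omega+\alpha}$ for $\alpha<\omega_2$, and let $x$ be a full system on their successors. Such an $N$ would be suitable, as $2^{\aleph_1}=\aleph_2$. By 11(2), the value $\aleph_3$ would be taken on a set in $D^*$. This contradicts 11A. $\square_{12}$

## References

[AM] U. Abraham and M. Magidor, Cardinal arithmetic, in *Handbook of Set Theory*, Springer, 2010.

[ABN] D. Adolf and O. Ben-Neria, Rudin-Keisler capturing and mutual stationarity at successors of singulars, arXiv:2212.10686.

[Ba] J. E. Baumgartner, On the size of closed unbounded sets, *Annals of Pure and Applied Logic* 54 (1991) pp. 195–227.

[BN] O. Ben-Neria, On singular stationarity I (mutual stationarity and ideal-based methods), *Advances in Mathematics* 356 (2019) 106790.

[CFM] J. Cummings, M. Foreman and M. Magidor, Canonical structure in the universe of set theory: part two, *Annals of Pure and Applied Logic* 142 (2006) pp. 55–75.

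[FM] M. Foreman and M. Magidor, Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$, *Acta Mathematica* 186 (2001) pp. 271–300.

[GJM] F. Galvin, T. Jech and M. Magidor, An ideal game, *Journal of Symbolic Logic* 43 (1978) pp. 284–292.

[Je] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[KW] P. Koepke and P. Welch, Global square and mutual stationarity at the $\aleph_n$, *Annals of Pure and Applied Logic* 162 (2011).

[LiSh484] K. Liu and S. Shelah, Cofinalities of elementary substructures of structures on $\aleph_\omega$, *Israel Journal of Mathematics* 99 (1997).

[Sc] R. Schindler, Mutual stationarity in the core model, *Lecture Notes in Logic* 20 (2005) pp. 386–401.

[Sh-g] S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.

[Sh542] S. Shelah, Large normal ideals concentrating on a fixed small cardinality, *Archive for Mathematical Logic* 35 (1996).

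[Sh21] S. Shelah, Mutual stationarity and singular Jonsson cardinals, *Acta Mathematica Hungarica* 163 (2021) pp. 140–148.

[Tr] J. Tryba, On Jónsson cardinals with uncountable cofinality, *Israel Journal of Mathematics* 49 (1984).
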